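\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\PP{{\mathbf P}}
\def\CC{{\mathbf C}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\T{{\mathcal T}}
\def\Sym{\operatorname{Sym}}
\def\wt{\operatorname{wt}}
\def\coker{\operatorname{coker}}
\def\rank{\operatorname{rank}}

\begin{document}

\title{Optimal bounds for Bott vanishing on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an ample line bundle on a complex $K3$ surface $X$ with an elliptic pencil of degree $2$, $3$ or $4$. For every $B^2\geq 20$ we compute $h^1(\Omega_X\otimes B)$ from the equations of $X$ over a rational normal scroll. We deduce that the bounds $92$, $140$, $194$ in Totaro's theorem on Bott vanishing can be replaced by $54$, $56$, $66$, and we show that these are the best possible.

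As an application we determine $h^1(\Omega\otimes B)$ for all polarized $K3$ surfaces of degree greater than $72$ and all polarized Enriques surfaces of degree at least $36$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

By a polarized $K3$ surface we mean a complex $K3$ surface $X$ with an ample line bundle $B$, not necessarily primitive. Of the groups $H^j(\Omega^i_X\otimes B)$ with $j>0$, only $H^1(\Omega_X\otimes B)$ can be nonzero, by the Kodaira--Akizuki--Nakano theorem. We write
\[ \nu(X,B):=h^1(\Omega_X\otimes B)=h^1(T_X(-B)), \]
and say that \emph{Bott vanishing} holds for $(X,B)$ if this number is zero. Totaro \cite{To} posed the problem of deciding when this happens; see also \cite[Question 5.1]{GO}.

The following is known. By Riemann--Roch, $\nu(X,B)>0$ if $B^2<20$. Assume $B^2\geq 20$. If $X$ has no elliptic pencil $|E|$ of degree $r=B.E\leq 4$, then $\nu(X,B)>0$ exactly when $X$ is an anticanonical divisor on a suitable Fano threefold. Totaro derived this from the work of Ciliberto, Dedieu and Sernesi \cite{CDS}; see Proposition \ref{fano} below. If there is such a pencil, its singular fibers play a role. We call a fiber \emph{special} if it has Kodaira type II, III or IV and all its components have degree one, so that $r=1$, $2$ or $3$ respectively. Let $s(X,B)$ be the number of special fibers on $X$. Totaro proved in \cite[Thm.~6.1]{To} that a special fiber forces $\nu(X,B)>0$, and that the converse holds if
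\[ B^2\geq 40,\ 92,\ 140,\ 194 \quad\mbox{for}\quad r=1,\ 2,\ 3,\ 4 \]
respectively. For $r=1$ this is a complete answer. For $r=2$, $3$ and $4$ the lower degrees were left open, and Totaro remarked that the bound $194$ is probably not optimal. Criteria of the same kind for other elliptic surfaces are given in \cite{Wa}.

In this paper we find the optimal bounds. Set
\[ N_1=38,\qquad N_2=52,\qquad N_3=54,\qquad N_4=64. \]

\begin{thm}\label{main}
Let $(X,B)$ be a polarized $K3$ surface with $B^2\geq 20$ and with an elliptic pencil of degree $r\leq 4$.
\begin{itemize}
\item[(a)] We have $\nu(X,B)\geq\max\{s(X,B),\ 22-2r-\frac12B^2\}$.
\item[(b)] If $B^2>N_r$, then $\nu(X,B)=s(X,B)$.
\item[(c)] For each $r$ there is such a surface with $B^2=N_r$, $s(X,B)=0$ and $\nu(X,B)>0$.
\end{itemize}
\end{thm}

The main point is that for $r\geq 2$ the surface is a double cover of a scroll, a cubic divisor in a scroll, or an intersection of two quadric divisors in a scroll. The partial derivatives of the equations define a sheaf $\J$ on $\PP^1$, and we show that
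\[ \nu(X,B)=h^0(\PP^1,\J) \]
in \emph{every} degree $B^2\geq 20$ (Theorem \ref{formula}). The torsion of $\J$ counts the special fibers. Any other section produces differential operators of low degree annihilating the equation if $r\leq 3$, and a section of a twisted theta characteristic on a discriminant curve if $r=4$. In high degree neither is compatible with the smoothness of $X$.

As all the $N_r$ lie below Prokhorov's bound $72$ for the degree of a Fano threefold, we obtain a statement with no hypothesis on pencils.

\begin{thm}\label{high}
Let $(X,B)$ be a polarized $K3$ surface with $B^2\geq 72$. Then $\nu(X,B)=s(X,B)$, unless $B\sim 6A$ with $A^2=2$. On the other hand there are surfaces with $B$ primitive, $B^2=70$, $s(X,B)=0$ and $\nu(X,B)>0$.
\end{thm}

The exception $B\sim 6A$ does occur \cite[Example 5.2]{To}. The primitive example in \cite[Example 5.3]{To} has degree $62$.

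In \cite[Section 3]{To} it is also asked on which polarized Enriques surfaces the corresponding group is nonzero. For the general member of each component of the moduli space this was answered in \cite{CDGK}. We treat all surfaces of degree at least $36$.

\begin{thm}\label{enr}
Let $B$ be an ample line bundle with $B^2\geq 36$ on an Enriques surface $Z$. Then $h^1(\Omega_Z\otimes B)$ is the number of curves of Kodaira type {\rm III} on $Z$ whose two components have degree one.
\end{thm}

We do not classify the Fano threefolds mentioned above. For $K3$ surfaces with $20\leq B^2\leq 70$ and no elliptic pencil of degree at most $4$, we therefore have nothing more explicit to offer than Proposition \ref{fano}. Nor do we treat Enriques surfaces of degree less than $36$.

Here is the plan of the paper.

In Section \ref{scrolls} we describe the scroll model of $X$ and the critical scheme of the pencil. In Section \ref{jac} we define the sheaf $\J$, prove the formula for $\nu(X,B)$ and compute the torsion of $\J$.

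In Section \ref{bounds} we prove parts (a) and (b) of Theorem \ref{main}, one value of $r$ at a time. The surfaces showing that the bounds are optimal are constructed in Section \ref{exist}.

Theorems \ref{high} and \ref{enr} are proved in Section \ref{appl}, where we also draw a consequence for the moduli of curves on $K3$ surfaces.

\subsection{Notation and conventions}

We work over $\CC$, and write line bundles on surfaces additively when convenient. An \emph{elliptic pencil} on a $K3$ surface $X$ is the linear system of a smooth curve $E$ of genus one. We denote the associated fibration by $\pi:X\to\PP^1$ and its fibers by $X_t$. It has no multiple fibers. Degrees of curves are taken with respect to $B$, and the genus $g$ is given by $B^2=2g-2$. The bundle $\PP(\E)$ parametrizes rank one quotients of $\E$.

We will use the following results.

\begin{prop}[Saint-Donat \cite{SD}]\label{sd}
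Let $(X,B)$ be a polarized $K3$ surface with $B^2\geq 10$. Then $B$ is base point free unless there is an elliptic pencil of degree $1$, and very ample unless there is one of degree at most $2$.
\end{prop}

\begin{prop}[{\cite[Lemma 8.3]{Kn}}]\label{cliff}
Let $B$ be base point free and big on a $K3$ surface, and let the smooth curves in $|B|$ have Clifford index $c<\lfloor\frac{g-1}{2}\rfloor$. Then there is a smooth curve $D$ with $0\leq D^2\leq c+2$ and $B.D=D^2+c+2$.
\end{prop}

\begin{prop}[Knutsen--Lopez \cite{KL}]\label{kl}
Let $L$ be an effective line bundle with $L^2>0$ on a $K3$ surface. If $H^1(L)\neq 0$, there is an effective divisor $\Gamma$ with $\Gamma^2=-2$ and $L.\Gamma\leq -2$.
\end{prop}

The next two results are needed only in Section \ref{appl}.

\begin{prop}[{\cite[Thm.~4.1]{To}}]\label{fano}
Let $(X,B)$ be a polarized $K3$ surface with $B^2\geq 20$ and no elliptic pencil of degree at most $4$. Then $\nu(X,B)>0$ if and only if $X$ is an anticanonical divisor on a Fano threefold $W$ with isolated canonical Gorenstein singularities, with $B=-K_W|_X$.
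\end{prop}

\begin{prop}[{\cite[Thm.~1.5]{Pr}}]\label{prok}
A Fano threefold $W$ with canonical Gorenstein singularities has $(-K_W)^3\leq 72$. Equality holds only for $\PP(1,1,1,3)$ and $\PP(1,1,4,6)$.
\end{prop}

\section{Elliptic pencils of low degree and their scrolls}\label{scrolls}

Until the end of Section \ref{bounds}, unless otherwise stated, $(X,B)$ is a polarized $K3$ surface with $B^2\geq 20$, and $|E|$ is an elliptic pencil of degree $r\leq 4$. We abbreviate $\nu=\nu(X,B)$ and $s=s(X,B)$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] There is no other elliptic pencil of degree at most $4$.
\item[(b)] All fibers of $\pi$ are reduced.
\item[(c)] $H^1(B-2E)=H^2(B-2E)=0$.
\end{itemize}
\end{lem}

\begin{proof}
A second pencil $|E'|$ satisfies $E.E'\geq 2$, since $E$ is not rational. If it had degree at most $4$, the Hodge index theorem would give $4B^2\leq(B.(E+E'))^2\leq 64$. This proves (a).

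The multiplicities of a nonreduced Kodaira fiber add up to at least $6$. As $B$ is ample, (b) follows.

We have $(B-2E).E>0$, so $H^2(B-2E)=0$. Also $(B-2E)^2=B^2-4r>0$, so $B-2E$ is effective. Suppose $H^1(B-2E)\neq 0$ and take $\Gamma$ as in Proposition \ref{kl}. Put $m=B.\Gamma$ and $n=E.\Gamma$. Then $1\leq m\leq 2n-2$, whence $2n\geq 4\geq r$. By the Hodge index theorem the Gram determinant of $B,E,\Gamma$ is nonnegative, that is
\[ n^2B^2\leq 2r^2+2rnm\leq 4rn^2+2r(r-2n)\leq 16n^2. \]
This contradicts $B^2\geq 20$.
\end{proof}

By (a), all special fibers belong to $|E|$, and $s=0$ if $r=4$.

The fibers have trivial dualizing sheaf, so $R^1\pi_*B=0$ and $\E:=\pi_*B$ is locally free of rank $r$, with fiber $H^0(X_t,B)$ at $t$. We write
\[ \E=\O(e_1)\oplus\cdots\oplus\O(e_r),\qquad e_1\geq\cdots\geq e_r. \]
By Riemann--Roch its degree is
\begin{equation}\label{deg}
e:=e_1+\cdots+e_r=\tfrac12B^2+2-r.
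\end{equation}
Since $h^1(\E(-2))=h^1(B-2E)=0$, we have $e_r\geq 1$. For $r\geq 2$ the variety $P:=\PP(\E)$ is thus a smooth rational normal scroll. Let $H$ be its hyperplane class and $\Phi$ the class of a fiber. By Proposition \ref{sd} and Lemma \ref{basic}(a) the bundle $B$ is base point free. We get a finite morphism $f:X\to P$ over $\PP^1$ with $f^*H=B$.

\begin{prop}\label{models}
\begin{itemize}
\item[(a)] If $r=2$, then $f$ is a double cover, branched along a smooth curve $R\in|4H+(4-2e)\Phi|$ containing no fiber.
\item[(b)] If $r=3$, then $f$ embeds $X$ as a member of $|3H+(2-e)\Phi|$.
\item[(c)] If $r=4$, then $f$ embeds $X$ as the complete intersection of members of $|2H-b_1\Phi|$ and $|2H-b_2\Phi|$, where $b_1+b_2=e-2$.
\end{itemize}
\end{prop}

\begin{proof}
For $r=2$ the map is finite of degree two between smooth surfaces. Hence $R$ is smooth, and $R\sim-2K_P$ because $K_X$ is trivial. It contains no fiber by Lemma \ref{basic}(b).

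For $r=3,4$ the bundle $B$ is very ample by Proposition \ref{sd}. The pencil $|E|$ shows that the smooth curves in $|B|$ have Clifford index $c\leq r-2\leq 2$. Take $D$ as in Proposition \ref{cliff}. If $D^2=2$ or $4$, the Hodge index theorem gives $B^2\leq 18$. So $D^2=0$, and by Lemma \ref{basic}(a) we have $D\sim E$ and $c=r-2$. Now (b) and (c) are the descriptions of $K3$ surfaces of Clifford index $1$ and $2$ in smooth scrolls, see \cite[Prop.~7.2 and Sections 9.1, 9.2]{JK}.
\end{proof}

We will also need the critical scheme of $\pi$, which is the tool used in \cite[Section 6]{To}. For the next lemma $|E|$ may have any degree. If all fibers are reduced, the zero scheme $S$ of $d\pi$ is finite, of length $c_2(X)=24$, and there is an exact sequence
\begin{equation}\label{crit}
0\longrightarrow\O_X(B-2E)\longrightarrow\Omega_X\otimes B\longrightarrow\I_S(B+2E)\longrightarrow 0.
\end{equation}

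\begin{lem}\label{rank}
Let $|E|$ be an elliptic pencil with reduced fibers on any polarized $K3$ surface $(X,B)$, and let $\varrho:H^0(B+2E)\to H^0(\O_S(B+2E))$ be the restriction map.
\begin{itemize}
\item[(a)] We have $\nu(X,B)\geq 24-\rank\varrho$, with equality if $H^1(B-2E)=0$.
\item[(b)] The sheaf $R^1\pi_*(\Omega_X\otimes B)$ is torsion, and its stalk at $t$ is nonzero if $X_t$ is special.
\end{itemize}
\end{lem}

\begin{proof}
As $H^1(B+2E)=0$, we have $h^1(\I_S(B+2E))=24-\rank\varrho$. As $H^2(B-2E)=0$, part (a) follows from (\ref{crit}).

The same sequence identifies $R^1\pi_*(\Omega_X\otimes B)$ with the cokernel of the map $\pi_*\O_X(B+2E)\to\pi_*\O_S(B+2E)$, which is torsion. Let $X_t$ be special of degree $r$. Its singular point is quasi-homogeneous of Milnor number $r+1$. Thus the part of $S$ over $t$ has length $r+1$ and is a subscheme of $X_t$. Since $h^0(X_t,B)=r$, the map is not onto at $t$.
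\end{proof}

\section{The sheaf $\J$ and the formula for $\nu(X,B)$}\label{jac}

Assume $r\geq 2$. If $r=2$ or $3$, let
\begin{equation}\label{dk}
F\in H^0(\Sym^d\E(k)),\qquad (d,k)=(4,\,4-2e)\ \mbox{ or }\ (3,\,2-e),
\end{equation}
be the equation of $R$ or of $X$ respectively. If $r=4$, let $Q_i\in H^0(\Sym^2\E(-b_i))$, $i=1,2$, be the equations of $X$. A local section $v$ of $\E^\vee$ acts on $\Sym\E$ as a derivation $\partial_v$.

\begin{defn}
We define a bundle $\M$ and a map $\delta:\E^\vee\to\M$ by
\[
\begin{array}{lll}
\M=\Sym^{d-1}\E(k), & \delta(v)=\partial_vF, & \mbox{if } r=2,3,\\[2pt]
\M=\E(-b_1)\oplus\E(-b_2),\quad & \delta(v)=(\partial_vQ_1,\partial_vQ_2),\quad & \mbox{if } r=4,
\end{array}
\]
and we put $\J:=\coker\delta$.
\end{defn}

The map $\delta$ is injective, since the equations of a smooth fiber do not define a cone. Hence $\J$ has rank $r$. Its degree is $\deg\M+e$, which equals $16-e$, $12-e$ and $8-e$ for $r=2$, $3$ and $4$. With (\ref{deg}) this gives
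\begin{equation}\label{chi}
\deg\J=24-4r-e,\qquad \chi(\J)=22-2r-\tfrac12B^2.
\end{equation}

The next result is in the spirit of the computation of deformations of cones over canonical curves on scrolls, for which see \cite{St}.

\begin{thm}\label{formula}
If $B^2\geq 20$ and $2\leq r\leq 4$, then $\nu(X,B)=h^0(\PP^1,\J)$.
\end{thm}

\begin{proof}
Let $N$ be the normal sheaf of $f$, so that
\begin{equation}\label{normal}
0\longrightarrow T_X(-B)\longrightarrow f^*T_P(-B)\longrightarrow N(-B)\longrightarrow 0
\end{equation}
is exact. Put $\T=f^*T_{P/\PP^1}(-B)$. The quotient of $f^*T_P(-B)$ by $\T$ is $\O_X(2E-B)$, which has no $H^0$ and no $H^1$ by Lemma \ref{basic}(c) and Serre duality. Therefore
\[ H^i(f^*T_P(-B))=H^i(\T)\qquad\mbox{for } i=0,1. \]

The relative Euler sequence reads
\[ 0\longrightarrow\O_X(-B)\longrightarrow\pi^*\E^\vee\longrightarrow\T\longrightarrow 0. \]
We have $\pi_*\O_X(-B)=0$. The map $R^1\pi_*\O_X(-B)\to\E^\vee\otimes R^1\pi_*\O_X$ is an isomorphism, because at each $t$ it is Serre dual to the multiplication $H^0(X_t,B)\otimes H^0(\O_{X_t})\to H^0(X_t,B)$. It follows that
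\[ \pi_*\T=\E^\vee,\qquad R^1\pi_*\T=0. \]

Next we claim that
\[ \pi_*N(-B)=\M,\qquad R^1\pi_*N(-B)=0. \]
If $r=4$, then $N(-B)=\O_X(B-b_1E)\oplus\O_X(B-b_2E)$, and the claim is clear. If $r=3$, then $N(-B)=\O_X(2H+k\Phi)$. If $r=2$, write $f$ locally as $(w,z)\mapsto(w^2,z)$. This shows that $N$ is the normal bundle of $R$ in $P$, carried by the ramification curve, so $N(-B)=\O_R(3H+k\Phi)$. In the last two cases $f_*N(-B)$ is the quotient of $\O_P((d-1)H+k\Phi)$ by $\O_P(-H)$. All direct images of $\O_P(-H)$ on $\PP^1$ vanish, and the claim follows.

A tangent vector of $P$ is mapped to $N$ by applying it to the equations. So the map $\pi_*\T\to\pi_*N(-B)$ is $\delta$, and (\ref{normal}) yields an exact sequence
\[ H^0(\E^\vee)\stackrel{\delta}{\longrightarrow}H^0(\M)\longrightarrow H^1(T_X(-B))\longrightarrow H^1(\E^\vee)\stackrel{\delta}{\longrightarrow}H^1(\M). \]
The definition of $\J$ gives the same sequence with $H^0(\J)$ in the middle. Hence the two spaces have the same dimension.
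\end{proof}

\begin{prop}\label{torsion}
The torsion subsheaf of $\J$ has length $s$.
\end{prop}

\begin{proof}
The torsion is supported at the points $t$ where $\delta_t$ has a nonzero vector $v_0$ in its kernel.

If $r=4$, both quadrics are then singular at the point $v_0$. So $X_t$ has a three-dimensional tangent space there, which is impossible for a curve on a smooth surface.

If $r=2$ or $3$, the form $F_t$ then defines a cone with vertex $v_0$. For $r=2$ this says that $F_t$ is a nonzero fourth power, that is, $X_t$ has type III. For $r=3$ it says that the reduced cubic $X_t$ consists of three concurrent lines, that is, $X_t$ has type IV. In both cases these are the special fibers, and the kernel of $\delta_t$ is spanned by $v_0$.

It remains to see that such a point contributes length one. Let it be $t=0$, and write $F=F_0+tF_1+\cdots$ in a local trivialization. If the length were greater than one, there would be $v=v_0+tv_1$ with $\partial_vF\equiv 0$ modulo $t^2$, that is
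\[ \partial_{v_0}F_1+\partial_{v_1}F_0=0. \]
Evaluate at $v_0$, where all partial derivatives of $F_0$ vanish. By Euler's formula we get $F_1(v_0)=0$. Then the divisor $F=0$ in $P$ is singular at $v_0$, contrary to Proposition \ref{models}.
\end{proof}

Let $\overline{\J}$ be the quotient of $\J$ by its torsion. We have proved:

\begin{cor}\label{split}
$\nu=s+h^0(\overline{\J})$.
\end{cor}

\section{The bounds for $r\leq 4$}\label{bounds}

For $r\geq 2$, Theorem \ref{main}(a) follows from Theorem \ref{formula}, Corollary \ref{split} and (\ref{chi}). We now prove the rest of parts (a) and (b).

\subsection{Pencils of degree $1$}

This case is essentially contained in \cite{To}. We include it since we need the exact dimension.

\begin{prop}\label{r1}
If $r=1$, then $\nu=\max\{s,\ 20-\frac12B^2\}$.
\end{prop}

\begin{proof}
All fibers are irreducible, so $\pi$ has $s$ cuspidal and $24-2s$ nodal fibers. The map $\pi^*\E\to B$ vanishes along a section $\Sigma$, which is disjoint from $S$. Thus $B\sim\Sigma+eE$ and $H^0(B+2E)=H^0(\PP^1,\O(e+2))$. The scheme $S$ is contained in the reduced union of the $24-s$ singular fibers and meets each of them. Hence $\rank\varrho=\min\{e+3,\,24-s\}$. Now apply Lemma \ref{rank}(a) and (\ref{deg}).
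\end{proof}

\subsection{Apolar operators}

Let $r=2$ or $3$. Let $x_1,\ldots,x_r$ be fiber coordinates corresponding to the summands $\O(e_i)$ of $\E$, and let $\partial_1,\ldots,\partial_r$ be the dual derivations. We regard $F$ as a form over the function field $K$ of $\PP^1$. It is a binary quartic without multiple factors if $r=2$, and a smooth ternary cubic if $r=3$. Put
\[ u_i=e_i-\frac er,\qquad \wt(\alpha)=\sum\alpha_iu_i \]
for a multi-index $\alpha$. We call $\wt(\alpha)$ the weight of both $x^\alpha$ and $\partial^\alpha$. Note that $u_1\geq\cdots\geq u_r$ and $\sum u_i=0$.

The coefficient of $x^\alpha$ in $F$ is a form of degree $k+\sum\alpha_ie_i$ on $\PP^1$. By (\ref{dk}), a monomial occurring in $F$ therefore satisfies
\begin{equation}\label{occur}
\wt(\alpha)\geq -4\ \mbox{ if } r=2,\qquad\quad \wt(\alpha)\geq -2\ \mbox{ if } r=3.
\end{equation}

\begin{lem}\label{apolar}
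Assume $\nu>s$.
\begin{itemize}
\item[(a)] If $r=2$, there is a nonzero cubic form $\gamma\in K[\partial_1,\partial_2]$ with $\gamma F=0$, all of whose monomials have weight at most $12-\frac e2$.
\item[(b)] If $r=3$, there are independent quadratic forms $\gamma,\gamma'\in K[\partial_1,\partial_2,\partial_3]$ with $\gamma F=\gamma'F=0$, such that $\wt(\alpha)+\wt(\beta)\leq 8-\frac e3$ whenever $\partial^\alpha\wedge\partial^\beta$ occurs in $\gamma\wedge\gamma'$.
\end{itemize}
\end{lem}

\begin{proof}
Differentiation identifies $\Sym^{d-1}\E^\vee$ with the dual of $\Sym^{d-1}\E$, and the transpose of $\delta$ becomes $\gamma\mapsto\gamma F$. So the operators annihilating $F$ form the rank $r$ subbundle
\[ \A=\overline{\J}^{\,\vee}(k)\subset\Sym^{d-1}\E^\vee,\qquad \deg\A\geq rk-\deg\J. \]
By Corollary \ref{split} there is a nonzero map $\A\to\O(k)$. Its kernel $\A'$ has rank $r-1$ and degree at least $(r-1)k-\deg\J$. By (\ref{dk}) and (\ref{chi}) this number is $-12-e$ for $r=2$, and $-8-e$ for $r=3$. We choose a basis $\gamma$, respectively $\gamma,\gamma'$, of the generic fiber of $\A'$.

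If $r=2$, the summand of $\Sym^3\E^\vee$ corresponding to $\partial^\alpha$ has degree $-\frac32e-\wt(\alpha)$. If $r=3$, the summand of $\bigwedge^2\Sym^2\E^\vee$ corresponding to $\partial^\alpha\wedge\partial^\beta$ has degree $-\frac43e-\wt(\alpha)-\wt(\beta)$. The line bundle $\det\A'$ maps to zero in every summand of degree less than $\deg\A'$, and the lemma follows.
\end{proof}

\subsection{Pencils of degree $2$}

\begin{prop}\label{r2}
If $r=2$ and $B^2>52$, then $\nu=s$.
\end{prop}

\begin{proof}
We have $e\geq 27$ by (\ref{deg}). Suppose $\nu>s$ and take $\gamma$ as in Lemma \ref{apolar}(a). Its monomials have weight at most $-\frac32$. As $u_1=-u_2\geq 0$, we can write
\[ \gamma=\partial_2^2(\lambda\partial_1+\mu\partial_2). \]
If $\lambda=0$, then $\partial_2^3F=0$, so $x_1^2$ divides $F$, which is impossible. Thus $\partial_1\partial_2^2$ occurs in $\gamma$, and $u_2\leq-\frac32$.

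Write $F=\sum a_ix_1^{4-i}x_2^i$. The weight of $x_2^4$ is at most $-6$, so $a_4=0$ by (\ref{occur}). The coefficient of $x_2$ in $\gamma F$ is $6\lambda a_3+24\mu a_4$, so $a_3=0$ as well. Again $x_1^2$ divides $F$, a contradiction.
\end{proof}

\subsection{Pencils of degree $3$}

\begin{prop}\label{r3}
If $r=3$ and $B^2>54$, then $\nu=s$.
\end{prop}

\begin{proof}
We first note two consequences of the smoothness of $F$. For $v\neq 0$ we have $\partial_v^2F\neq 0$, since this linear form is twice the gradient of $F$ at $v$. Moreover $x_1$ does not divide $F$, so (\ref{occur}) gives
\begin{equation}\label{u2}
u_2\geq-\tfrac23.
\end{equation}

Again $e\geq 27$. Suppose $\nu>s$ and take $\gamma,\gamma'$ as in Lemma \ref{apolar}(b). Every term of $\gamma\wedge\gamma'$ has weight at most $-1$, and this property depends only on the pencil spanned by $\gamma$ and $\gamma'$.

Consider the four monomials $\partial_1^2$, $\partial_1\partial_2$, $\partial_1\partial_3$, $\partial_2^2$. The weights of any two of them add up to at least $(u_1+u_3)+2u_2=u_2>-1$. Hence the projection of the pencil to their span has rank at most one, and we may assume
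\[ \gamma=\partial_3(\lambda\partial_2+\mu\partial_3). \]
Here $\lambda\neq 0$, as $\partial_3^2F\neq 0$. If $\partial_1\partial_i$ occurs in $\gamma'$, then $\partial_2\partial_3\wedge\partial_1\partial_i$ occurs in $\gamma\wedge\gamma'$, and it has weight $u_i$. By (\ref{u2}) this is only possible for $i=3$, and then $u_3\leq-1$.

Let $x,y,z$ be the coordinates dual to the basis $\partial_1$, $\lambda\partial_2+\mu\partial_3$, $\partial_3$. After subtracting a multiple of $\gamma$ from $\gamma'$ we have
\[ \gamma=\partial_y\partial_z,\qquad \gamma'=a\,\partial_x\partial_z+b\,\partial_y^2+c\,\partial_z^2, \]
and $a\neq 0$ implies $u_3\leq-1$. Since $\gamma F=0$, no monomial of $F$ is divisible by $yz$. Let $p$, $q$ and $q'$ be the coefficients of $y^3$, $z^3$ and $xz^2$ in $F$. Note that $q$ is also the coefficient of $x_3^3$ in the old coordinates. The coefficients of $y$ and $z$ in the equation $\gamma'F=0$ give
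\[ bp=0,\qquad aq'+3cq=0. \]

If $a\neq 0$, then $x_3^3$ has weight at most $-3$, so $q=0$ by (\ref{occur}). Then $q'=0$, and $\partial_z^2F=0$, a contradiction.

If $a=0$, then $b$ and $c$ are both nonzero, since neither $\partial_y^2$ nor $\partial_z^2$ annihilates $F$. Thus $p=q=0$, and $x$ divides $F$. This is again a contradiction.
\end{proof}

\subsection{Pencils of degree $4$}

Put $\N=\O(b_1)\oplus\O(b_2)$, a subbundle of $\Sym^2\E$ by means of $Q_1$ and $Q_2$. Let $\tau:Y\to\PP^1$ be the ruled surface of lines in the fibers of $\N$, with tautological subbundle $\O_Y(-h)\subset\tau^*\N$ and fiber class $\varphi$. Its points are the quadric surfaces containing the curves $X_t$. We have $h^2=-\deg\N=2-e$, so the rational class
\[ h_0=h+\tfrac{e-2}{2}\,\varphi \]
satisfies $h_0^2=0$ and $h_0.\varphi=1$.

The universal quadric is a symmetric map
\[ q:\tau^*\E^\vee\longrightarrow\tau^*\E(h). \]
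Its determinant vanishes on a divisor $\Delta$ of class $4h+2e\varphi=4h_0+4\varphi$.

\begin{lem}\label{disc}
The curve $\Delta$ is reduced and contains no fiber of $\tau$. At the general point of each component, $q$ has rank $3$.
\end{lem}

\begin{proof}
Fix $t$. By Bertini's theorem the general quadric containing $X_t$ is smooth off $X_t$. No quadric of the pencil is singular at a smooth point of $X_t$. At each of the finitely many singular points at most one is singular, since $X_t$ has embedding dimension two there. So the general quadric is smooth, and $\Delta$ contains no fiber. If $X_t$ is smooth, the pencil has four distinct singular members, each of rank $3$. This gives the other assertions.
\end{proof}

Let $\C=\coker q$. As usual for a symmetric determinantal representation (see \cite{Be2}), it is a twisted theta characteristic on $\Delta$. Since $\tau_*q$ is a nonzero multiple of $\delta$ and $R^1\tau_*\tau^*\E^\vee=0$, we have $\tau_*\C=\J$. By Theorem \ref{formula},
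\[ \nu=h^0(\Delta,\C). \]

\begin{prop}\label{r4}
If $r=4$ and $B^2>64$, then $\nu=0$. If $\Delta$ is irreducible, the same holds for $B^2>44$.
\end{prop}

\begin{proof}
Let $\xi$ be a nonzero section of $\C$. By Proposition \ref{torsion} the sheaf $\J$ is torsion free, so the support of $\xi$ is not finite. Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1\neq 0$ is the union of the components on which $\xi$ is generically nonzero.

Let $q^*:\tau^*\E(h)\to\tau^*\E^\vee(\Delta)$ be the adjugate of $q$. If $\tilde\xi$ is a local lift of $\xi$ to $\tau^*\E(h)$, then $\langle q^*\tilde\xi,\tilde\xi\rangle$ is independent of the lift modulo $\det q$, because $q$ is symmetric. It defines a section $\theta$ of $\O_\Delta(\Delta+h)$. Where $q$ has rank $3$, the adjugate induces a nondegenerate form on the one-dimensional cokernel. Hence $\theta$ vanishes on $\Delta_2$, and on no component of $\Delta_1$. Dividing by the equation of $\Delta_2$, we get a section of $\O_{\Delta_1}(\Delta_1+h)$ with finitely many zeros. Therefore $(\Delta_1+h).\Delta_1\geq 0$. Writing $\Delta_1\equiv jh_0+m\varphi$ with $1\leq j\leq 4$, this reads
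\begin{equation}\label{key}
e-2\leq\Bigl(4+\frac2j\Bigr)m.
\end{equation}
We bound $m$ by means of $\Delta_2\equiv(4-j)h_0+(4-m)\varphi$.

If $j=4$, then $\Delta_2=0$ and $m=4$, so $e\leq 20$.

If $j=3$, then $0\leq\Delta_1.\Delta_2=12-2m$, so $m\leq 6$ and $e\leq 30$.

Let $j\leq 2$, and let $Y\simeq{\mathbf F}_n$. A minimal section has class $h_0-\frac n2\varphi$. Every other irreducible horizontal curve meets it nonnegatively, so the coefficient of $\varphi$ in its class is at least $\frac n2$. The curve $\Delta_2$ is reduced and horizontal, of degree at least two over $\PP^1$. Hence $4-m\geq 0$, and $e\leq 26$.

Since $B^2=2e+4$ by (\ref{deg}), both assertions follow.
\end{proof}

This completes the proof of parts (a) and (b) of Theorem \ref{main}.

\section{Existence of the extremal surfaces}\label{exist}

In this section $p_i$ stands for an arbitrary form of degree $i$ on $\PP^1$.

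\begin{prop}\label{weier}
Let $X$ be the elliptic $K3$ surface $y^2=x^3+ax+b$, where $a$ and $b$ are general forms of degrees $8$ and $12$. Let $\Sigma$ be the zero section and $E$ a fiber. For $r=3,4,5$ the bundle $B=r\Sigma+12E$ is ample, with $B.E=r$ and $B^2=54,64,70$ respectively. It satisfies $s(X,B)=0$ and $\nu(X,B)>0$.
\end{prop}

\begin{proof}
We have $B^2=24r-2r^2$ and $B.\Sigma=12-2r>0$. All singular fibers are irreducible and nodal, so $B$ is ample and no fiber of $|E|$ is special. Another elliptic pencil $|E'|$ of degree at most $3$ would give $4B^2\leq(B.(E+E'))^2\leq 64$. Hence $s(X,B)=0$.

The sections of $B+2E=r\Sigma+14E$ are the sums of the first $r$ of the terms
\[ p_{14},\qquad p_{10}\,x,\qquad p_8\,y,\qquad p_6\,x^2,\qquad p_4\,xy. \]
The scheme $S$ is disjoint from $\Sigma$. On it we have $y=0$ and $3x^2+a=0$, and hence also $2ax+3b=0$. By the first two relations the image of $\varrho$ is spanned by the sections $p_{14}+p_{10}x$. These form a space of dimension $26$, in which the three-dimensional subspace of all $p_2(2ax+3b)$ restricts to zero. So $\rank\varrho\leq 23$, and Lemma \ref{rank}(a) applies.
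\end{proof}

\begin{prop}\label{hyp}
Let $P=\PP(\O(14)\oplus\O(12))$, and let $f:X\to P$ be the double cover branched along the curve $R$ given by
\[ F=x_2^4+a\,x_1^3x_2+b\,x_1^4, \]
where $a$ and $b$ are general forms of degrees $6$ and $8$. Then $X$ is a $K3$ surface, and $B=f^*H$ is ample with $B^2=52$ and degree $2$ on the fibers. It satisfies $s(X,B)=0$ and $\nu(X,B)>0$.
\end{prop}

\begin{proof}
The forms $F$ span a base point free subsystem of $|4H-48\Phi|=|-2K_P|$. So $R$ is smooth and $X$ is a $K3$ surface. The bundle $B$ is ample because $H$ is, and $B^2=2H^2=52$. As $a$ and $b$ have no common zero, no $F_t$ is a fourth power. Hence $s(X,B)=0$.

The sections of $B+2E$ are the $p_{16}x_1+p_{14}x_2$, and form a space of dimension $32$. Both partial derivatives of $F$ vanish on $S$, while $x_1$ has no zeros on $R$. Since $\partial_1F=x_1^2(3ax_2+4bx_1)$, the nine-dimensional space of all $p_8(3ax_2+4bx_1)$ lies in the kernel of $\varrho$. Again $\rank\varrho\leq 23$.
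\end{proof}

These two propositions prove Theorem \ref{main}(c) for $r=2,3,4$. For $r=1$ take $B=\Sigma+20E$ on the surface of Proposition \ref{weier}. Then $B^2=38$ and $s(X,B)=0$, while $\nu(X,B)=1$ by Proposition \ref{r1}.

\section{$K3$ and Enriques surfaces of high degree}\label{appl}

\begin{proof}[Proof of Theorem \ref{high}]
If there is an elliptic pencil of degree at most $4$, we apply Theorem \ref{main}(b). If there is none, then $s(X,B)=0$. Suppose in this case that $\nu(X,B)>0$, and let $W$ be the threefold of Proposition \ref{fano}. By Proposition \ref{prok} it is $\PP(1,1,1,3)$ or $\PP(1,1,4,6)$. The second space is singular along a curve, so $W=\PP(1,1,1,3)$. Being a smooth Cartier divisor, $X$ avoids the singular point. Thus $A=\O_W(1)|_X$ is a line bundle with $B\sim 6A$ and $A^2=2$.

The last assertion is the case $r=5$ of Proposition \ref{weier}.
\end{proof}

Let ${\mathcal P}_g$ be the stack of pairs $(X,C)$, where $X$ is a $K3$ surface and $C\subset X$ is a smooth curve of genus $g$ whose class is ample and primitive. By \cite[Section 5.2]{Be1}, the kernel of the differential of the forgetful map ${\mathcal P}_g\to\M_g$ at $(X,C)$ is $H^1(T_X(-C))$. The class of $C$ is base point free, so no elliptic pencil has degree one. Theorem \ref{high} therefore gives:

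\begin{cor}
For $g\geq 37$ the map ${\mathcal P}_g\to\M_g$ is ramified at $(X,C)$ if and only if $X$ has an elliptic pencil of degree $2$ with a fiber of type {\rm III}, or one of degree $3$ with a fiber of type {\rm IV}. In particular it is unramified at all pairs with $C$ of gonality at least $4$.
\end{cor}

By Proposition \ref{weier} the first statement is false for $g=36$.

\begin{proof}[Proof of Theorem \ref{enr}]
Let $p:X\to Z$ be the $K3$ cover, with fixed point free involution $\iota$. Put $L=p^*B$, so that $L^2\geq 72$. A line bundle on $X$ whose class is fixed by $\iota$ is pulled back from $Z$. Such a class has even degree, and its square is divisible by $4$. If $L\sim 6A$, then $A$ is fixed by $\iota$, so $A^2\neq 2$. Theorem \ref{high} now gives $\nu(X,L)=s(X,L)$.

Let $n$ be the number of curves in the statement. Each of them is simply connected, so its preimage consists of two disjoint special fibers. Conversely, let $\Gamma$ be a special fiber on $X$. Its pencil is preserved by $\iota$, by Lemma \ref{basic}(a). So $\Gamma$ has even degree and is of type III. It is not preserved by $\iota$, which would otherwise fix its singular point. Hence $\Gamma$ and $\iota\Gamma$ are disjoint, and $\Gamma$ is mapped isomorphically to one of the $n$ curves. We conclude that $\nu(X,L)=2n$.

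The group $H^1(\Omega_Z\otimes B)$ is the $\iota$-invariant part of $H^1(\Omega_X\otimes L)$, so we are done if $n=0$. If $n>0$, let $\pi$ be the fibration containing the special fibers. By the Leray spectral sequence and Lemma \ref{rank}(b) there is an equivariant surjection
\[ H^1(\Omega_X\otimes L)\longrightarrow\bigoplus_{X_t\ \mathrm{special}}R^1\pi_*(\Omega_X\otimes L)_t \]
onto a sum of $2n$ nonzero spaces. It is therefore an isomorphism, and the summands are lines. As $\iota$ permutes them freely, the invariant part has dimension $n$.
\end{proof}

\begin{thebibliography}{C-D-G-K}

\bibitem[Be1]{Be1} A.~Beauville, \textit{Fano threefolds and $K3$ surfaces}, In: The Fano Conference, Univ. Torino, 175--184 (2004).

\bibitem[Be2]{Be2} A.~Beauville, \textit{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48}, 39--64 (2000).

\bibitem[C-D-G-K]{CDGK} C.~Ciliberto, T.~Dedieu, C.~Galati, A.~L.~Knutsen, \textit{Moduli of curves on Enriques surfaces}, Adv. Math. \textbf{365}, 107010 (2020).

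\bibitem[C-D-S]{CDS} C.~Ciliberto, T.~Dedieu, E.~Sernesi, \textit{Wahl maps and extensions of canonical curves and $K3$ surfaces}, J. reine angew. Math. \textbf{761}, 219--245 (2020).

\bibitem[G-O]{GO} F.~Gounelas, J.~C.~Ottem, \textit{Remarks on the positivity of the cotangent bundle of a $K3$ surface}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

\bibitem[J-K]{JK} T.~Johnsen, A.~L.~Knutsen, \textit{$K3$ projective models in scrolls}, Lecture Notes in Mathematics \textbf{1842}, Springer (2004).

\bibitem[Kn]{Kn} A.~L.~Knutsen, \textit{On $k$th order embeddings of $K3$ surfaces and Enriques surfaces}, Manuscripta Math. \textbf{104}, 211--237 (2001).

\bibitem[K-L]{KL} A.~L.~Knutsen, A.~F.~Lopez, \textit{A sharp vanishing theorem for line bundles on $K3$ or Enriques surfaces}, Proc. Amer. Math. Soc. \textbf{135}, 3495--3498 (2007).

\bibitem[Pr]{Pr} Yu.~G.~Prokhorov, \textit{On the degree of Fano threefolds with canonical Gorenstein singularities}, Sb. Math. \textbf{196}, 77--114 (2005).

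\bibitem[SD]{SD} B.~Saint-Donat, \textit{Projective models of $K3$ surfaces}, Amer. J. Math. \textbf{96}, 602--639 (1974).

\bibitem[St]{St} J.~Stevens, \textit{Rolling factors deformations and extensions of canonical curves}, Doc. Math. \textbf{6}, 185--226 (2001).

\bibitem[To]{To} B.~Totaro, \textit{Bott vanishing for algebraic surfaces}, Trans. Amer. Math. Soc. \textbf{373}, 3609--3626 (2020). Numbering as in arXiv:1812.10516.

\bibitem[Wa]{Wa} C.~Wang, \textit{Bott vanishing for elliptic surfaces}, arXiv:2105.03575 (2021).

\end{thebibliography}
\end{document}
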